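\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jl}{\langle\lambda\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Fractional powers with rough coefficients]{Strong unique continuation for fractional powers of elliptic operators with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
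Let $L=-\dv(A\nabla)$ and let $s>0$ be a non-integer. At points where $A$ has vanishing mean oscillation, we reduce strong unique continuation for $L^s$ to the same property for eigenfunctions of $L$. In the plane this covers every continuous $A$. For bounded measurable $A$ in the plane the property fails, and we find its sharp substitute: a nontrivial solution can be $O(r^{N\log\log(1/r)})$ for any prescribed $N$, but not for all $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a nontrivial solution of $\dv(A\nabla u)=0$ can vanish to infinite order depends on the dimension and on the regularity of $A$. It cannot if $A$ is Lipschitz \cite{AKS,GL}, and Jeznach \cite{Je} has extended this to log-Lipschitz $A$. In dimensions $n\ge3$ H\"older continuity does not suffice \cite{Mi,Ma,Fi}. In the plane no regularity is needed at all; see Alessandrini \cite{Al} and the references there.

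For the powers $L^s$ of $L=-\dv(A\nabla)$, the usual tool is the extension problem of Caffarelli-Silvestre \cite{CS} and Stinga-Torrea \cite{ST}. With it, Fall-Felli \cite{FF} treated the fractional Laplacian, and R\"uland \cite{Ru} treated rough potentials and $C^2$ coefficients. The result closest to ours is due to Yu \cite{Yu}: if $0<s<1$ and $A$ is Lipschitz, then nontrivial solutions of $L^su=0$ in an open set have finite vanishing order there. Later work covers higher powers \cite{GR}, critical potentials for the fractional Laplacian \cite{Pr}, and continuation from open sets for sums of powers \cite{LL}. All these papers assume at least Lipschitz coefficients, even when $n=2$. The extension of a planar problem is three-dimensional, so the planar theory does not apply to it.

One would like to know whether $L^s$ inherits strong unique continuation from the second order equations $L\phi=\lambda\phi$, and in particular whether Yu's theorem holds in the plane with no hypothesis on $A$. We show that the property is inherited under a very weak continuity condition at the single point in question. Without that condition it is not, and in the plane we determine exactly how much is lost.

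Here is the idea. Suppose $L^su=0$ near the origin and $u$ vanishes there to infinite order. Then so do $Lu,L^2u,\dots$. Because $s$ is not an integer, linear combinations of these functions approximate an eigenfunction of $L$ near the origin. This step works for all bounded measurable $A$. It remains to ask whether vanishing to infinite order survives the limit. If $A$ is continuous at the origin, a blow-up argument shows that it does.

If $A$ is discontinuous, two angular modes can decay at rates which differ widely and which keep changing places. The term $\lambda\phi$ has relative size $r^2$ at scale $r$, but between the scales $r$ and $r^{1+\delta}$ it can then be amplified to size one. We use each such passage to perform one step of the recurrence for a family of orthogonal polynomials in $\lambda$. Each step raises the vanishing order, and there are about $\delta^{-1}\log\log(1/r)$ steps above the scale $r$.

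To state the results, let $\Omega\subset\R^n$ be open and connected, and let $A$ be real, symmetric, bounded, measurable and uniformly elliptic. Let $L=-\dv(A\nabla)$ be the Dirichlet realization on $L^2(\Omega)$. Throughout, $s>0$ is not an integer and $\kappa\in\R$. We consider real $u\in L^2(\Omega)$ with
\begin{equation}\label{eq}
L^su=\kappa u\quad\text{in a neighborhood of }x_0\in\Omega .
\end{equation}
The meaning of \eqref{eq} is given in Section 2; the equation in \cite{Yu} is the case $\kappa=0$, $s<1$. We write
$$\|u\|_r=\Big(\frac1{|B_r|}\int_{B_r(x_0)}|u|^2\Big)^{1/2},$$
and call $u$ \emph{flat} at $x_0$ if $\|u\|_r=O(r^k)$ as $r\to0$ for every $k$. We say that $A$ is \emph{VMO at $x_0$} if $\|A-A_r\|_r\to0$ as $r\to0$, where $A_r$ is the mean of $A$ on $B_r(x_0)$. This holds at every point of continuity and at every Lebesgue point.

\begin{thm}\label{reduction}
Let $A$ be VMO at $x_0$. If a nonzero solution of \eqref{eq} is flat at $x_0$, then for some $\lambda>0$ there is a nonzero $\phi\in H^1_{loc}(\Omega)$, flat at $x_0$, with
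$$-\dv(A\nabla\phi)=\lambda\phi\quad\text{in }\Omega.$$
If $\Omega$ is bounded, $\phi$ can be taken to be a Dirichlet eigenfunction.
\end{thm}

On bounded domains this is an exact characterization.

\begin{cor}\label{iff}
Let $\Omega$ be bounded, let $A$ be VMO at $x_0$, and fix $s$. Equation \eqref{eq} has a nonzero solution flat at $x_0$ for some $\kappa$ if and only if some Dirichlet eigenfunction of $L$ is flat at $x_0$.
\end{cor}

In the plane we obtain the following.

\begin{thm}\label{plane}
Let $n=2$ and let $u$ solve \eqref{eq}. Each of the following implies $u=0$ in $\Omega$.
\begin{enumerate}
\item[(i)] $A$ is VMO at $x_0$, and $u$ is flat at $x_0$.
\item[(ii)] $\|u\|_r=O(r^{N\log\log(1/r)})$ as $r\to0$, for every $N$.
\end{enumerate}
\end{thm}

Part (ii) assumes no regularity of $A$. The next theorem shows that the VMO condition in (i) cannot be relaxed to small oscillation, and that no single $N$ suffices in (ii).

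\begin{thm}\label{counter}
Let $\Omega=\R^2$, $N>0$ and $0<\epsilon<1$. For every non-integer $s>0$ there are a symmetric $A\in C^\infty(\R^2\setminus\{0\})$ with $|A-I|\le\epsilon$ and a nonzero $u\in\bigcap_l\Dom(L^l)\subset H^1(\R^2)$ such that
$$L^su=0\ \text{ in }B_1,\qquad |u(x)|\le|x|^{N\log\log(1/|x|)}\ \text{ for small }x.$$
\end{thm}

\begin{rem}
In any dimension, $e^{\sqrt\lambda y}\phi(x)$ solves the homogeneous equation with matrix $A\oplus1$ in $\Omega\times\R$. So Theorem \ref{reduction} and \cite{GL} recover Yu's theorem, for all non-integer $s>0$, and second order results below the Lipschitz class, such as \cite{Je}, transfer in the same way. For $n\ge3$ continuity alone cannot suffice for \eqref{eq}, since Filonov \cite{Fi} found H\"older coefficients with a compactly supported eigenfunction. We do not treat variable potentials, and we do not obtain doubling inequalities.
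\end{rem}

Several ingredients have known sources. The moment argument in Section 2 follows \cite{FGKU} and its resolvent form in \cite{LL}, where the solution vanishes on an open set. Localization by finite propagation speed comes from \cite{CGT}, and the blow-up is in the style of \cite{SiL}. Section 4 adapts the invariant cone method of hyperbolic dynamics. The counterexample uses Perron's observation \cite{Pe} that irregular linear systems are unstable under very small perturbations. Like the examples of Pli\'s \cite{Pl} and Miller \cite{Mi}, it alternates between two modes.

Section 2 contains the definitions and the approximation of eigenfunctions. In Section 3 we prove Theorem \ref{reduction}, Corollary \ref{iff} and Theorem \ref{plane}(i). Theorem \ref{plane}(ii) is proved in Section 4, and Theorem \ref{counter} in Section 5.

\section{Preliminaries and the resolvent formula}

The operator $L$ is self-adjoint, nonnegative and injective. Let $\D=\bigcap_l\Dom(L^l)$, with the seminorms $\|L^l\psi\|_{L^2}$, and let $\D'=\bigcup_l(1+L)^lL^2$ be its dual. Polynomially bounded Borel functions of $L$ act on both spaces.

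\begin{defi}
An element of $\D'$ \emph{vanishes in} an open set $O\subset\Omega$ if it annihilates every $\psi\in\D$ with compact support in $O$. Equation \eqref{eq} means that
$$f:=(L^s-\kappa)u$$
vanishes in a neighborhood of $x_0$.
\end{defi}

Such $\psi$ are $H^1$-limits of functions in $C_c^\infty(O)$. Hence for $s<1$ the usual weak solutions $u\in\Dom(L^{s/2})$ are solutions in this sense.

After a translation, a dilation and multiplication of $A$ by a constant, we assume in Sections 2--4 that
$$x_0=0,\qquad A\le I,\qquad \overline{B_5}\subset\Omega,\qquad f=0\text{ in }B_5.$$
We put $S_k(v)=\sup_{0<r\le1}r^{-k}\|v\|_r$.

The operator $\cos(t\sqrt L)$ enlarges supports by at most $|t|$; see \cite{Sik}. Say that a function $a$ has \emph{type $\rho$} if it is even, entire, of exponential type at most $\rho$, and polynomially bounded on $\R$. The Paley-Wiener theorem gives, for such $a$ and for $g\in\D'$, $R\le5$,
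\begin{equation}\label{speed}
g=0\text{ in }B_R\quad\Longrightarrow\quad a(\sqrt L)g=0\text{ in }B_{R-\rho}.
\end{equation}
Also, a compactly supported $g\in L^2$ is the limit of $a(\varepsilon\sqrt L)g\in\D$ if $a$ has type $1$, decreases rapidly and equals $1$ at $0$. So for $L^2$ functions our notion of vanishing is the usual one.

\begin{lem}\label{rep}
There are a real polynomial $P$, a continuous function $\varrho$ on $(0,\infty)$ with $0<|\varrho(\mu)|\le C\mu(1+\mu)^C$, and a holomorphic family $\phi_\mu\in\D$, $\mu\in\C\setminus(-\infty,0]$, with the following properties. For $|\arg\mu|\le3\pi/4$, each seminorm of $\phi_\mu$ is $O(|\mu|^{-1}e^{-c\sqrt{|\mu|}})$. In $B_3$,
$$\phi_\mu=(L+\mu)^{-1}f,\qquad L\phi_\mu=-\mu\phi_\mu,\qquad P(L)u=w:=\int_0^\infty\varrho(\mu)\phi_\mu\,d\mu.$$
\end{lem}

\begin{proof}
Let $\eta$ be smooth and even, with $\eta=0$ on $[-1,1]$ and $\eta=1$ outside $(-2,2)$. Put
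$$a_\mu(\tau)=\frac1{2\sqrt\mu}\int_\R\eta(t)e^{-\sqrt\mu|t|}\cos(t\tau)\,dt,\qquad\phi_\mu=a_\mu(\sqrt L)f.$$
Integration by parts shows that $\sup_{\tau\in\R}(1+|\tau|)^K|a_\mu(\tau)|\le C_K|\mu|^{-1}e^{-c\sqrt{|\mu|}}$ in the sector. The function $(\tau^2+\mu)^{-1}-a_\mu(\tau)$ has type $2$. So \eqref{speed} gives the first identity, and the second follows from it.

Take the principal branch of $z^s$. The equation $z^s=\kappa$ has finitely many roots $z_j$ in $\C\setminus(-\infty,0]$, all simple. It has none on the two sides of the negative axis, because $e^{i\pi s}$ is not real. Let
$$P(z)=z^{\lceil s\rceil+1}\prod_j(z-z_j),\qquad G(z)=\frac{P(z)}{z^s-\kappa}.$$
Then $G$ is holomorphic off the cut and is $O(|z|)$ at $0$. Its jump is
$$\varrho(\mu):=\frac{G(-\mu-i0)-G(-\mu+i0)}{2\pi i}=\frac{\sin\pi s}{\pi}\,\frac{\mu^sP(-\mu)}{|\mu^se^{i\pi s}-\kappa|^2}.$$
For an integer $q>\deg P+1$, Cauchy's formula gives
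$$G^{(q)}(z)=(-1)^qq!\int_0^\infty\varrho(\mu)(z+\mu)^{-q-1}d\mu.$$
Comparing $q$-th derivatives, we find a polynomial $Q$ with
$$G(z)=Q(z)+\int_0^1\frac{\varrho(\mu)}{z+\mu}\,d\mu+\int_1^\infty\Big(\frac{-z}{\mu}\Big)^q\frac{\varrho(\mu)}{z+\mu}\,d\mu.$$
Now $G(L)f=P(L)u$. In $B_3$ we have $Q(L)f=0$ and $(-L/\mu)^q(L+\mu)^{-1}f=\phi_\mu$. This proves the last identity.
\end{proof}

In particular,
\begin{equation}\label{powers}
L^lw=\int_0^\infty(-\mu)^l\varrho(\mu)\phi_\mu\,d\mu\ \text{ in }B_3,\qquad\|L^lw\|_{L^2(B_3)}\le C^{l+1}(2l)!.
\end{equation}
The flatness of $u$ passes to all these functions.

\begin{lem}\label{inherit}
Let $p=\deg P$. For every $k>0$ there is $C$ such that
$$S_k(L^lw)\le e^{C(l+1)^2}\big(1+S_{k+2l+2p}(u)\big)\quad\text{for all }l\ge0.$$
\end{lem}

\begin{proof}
Fix an integer $q$ with $2q\ge k+n/2$. Choose $a$ of type $1$ with $|a(\tau)|\le Ce^{-c\sqrt{|\tau|}}$ on $\R$ and $1-a(\tau)=O(\tau^{2q})$ at $0$. The Fourier transform of an even Gevrey bump function, multiplied by a suitable even polynomial, will do. Then $b(\tau)=\tau^{-2q}(1-a(\tau))$ has type $1$ and is bounded on $\R$. For $r\le1$ write
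$$L^lP(L)u=a(r\sqrt L)L^lP(L)u+r^{2q}b(r\sqrt L)L^{l+q}P(L)u.$$
By \eqref{speed}, the right side does not change in $B_r$ if we replace $u$ by $1_{B_{2r}}u$ in the first term, and $L^{l+q}P(L)u$ by $1_{B_{2r}}L^{l+q}w$ in the second. The spectral theorem then gives
$$\|L^lw\|_r\le e^{C(l+1)^2}r^{-2l-2p}\|u\|_{2r}+Cr^{2q-n/2}\|L^{l+q}w\|_{L^2(B_3)}.$$
Now use \eqref{powers}.
\end{proof}

For functions defined only in a ball, $L$ denotes the differential operator in the weak sense. Let $X$ be the space of $v$ such that $L^lv\in H^1_{loc}(B_1)\cap L^2(B_1)$ for all $l\ge0$ and
$$\|v\|_X:=\sup_{l\ge0}e^{-l^2}\|L^lv\|_1<\infty.$$
It is a Banach space by Caccioppoli's inequality. Let $Z\subset X$ be the closed linear span of the restrictions of $w,Lw,L^2w,\dots$ to $B_1$.

\begin{prop}\label{synth}
If $f\ne0$, there are $\lambda>0$ and a nonzero real solution $\phi\in H^1_{loc}(\Omega)$ of $-\dv(A\nabla\phi)=\lambda\phi$ with $\phi|_{B_1}\in Z$. If $\Omega$ is bounded, $\phi$ can be taken to be a Dirichlet eigenfunction.
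\end{prop}

\begin{proof}
Let $\Lambda\in X^*$ annihilate $Z$. We have $L^l\phi_\mu=(-\mu)^l\phi_\mu$ in $B_1$, and $e^{-l^2}|\mu|^l\le e^{\log^2(2+|\mu|)}$. So $\phi_\mu$ is holomorphic with values in $X$, and $\|\phi_\mu\|_X\le C|\mu|^{-1}e^{-c\sqrt{|\mu|}}$ for $|\arg\mu|\le3\pi/4$. The function
$$t\mapsto\int_0^\infty\cos(t\sqrt\mu)\varrho(\mu)\Lambda(\phi_\mu)\,d\mu$$
is therefore holomorphic in a strip around $\R$. By \eqref{powers} all its derivatives vanish at $0$, so it is zero. Uniqueness for the cosine transform gives $\Lambda(\phi_\mu)=0$ for $\mu>0$, and hence for all $\mu$.

For $t>0$ we have $e^{-tL}f=\frac1{2\pi i}\int e^{t\mu}\phi_\mu\,d\mu$ in $B_1$. The integral is over the boundary of $\{|\mu|>1,\ |\arg\mu|<3\pi/4\}$, oriented upwards, and it converges in $X$. Thus $\Lambda(e^{-tL}f)=0$. The functional $g\mapsto\Lambda(e^{-L}g)$ is bounded on $L^2(\Omega)$, and $e^{-L}f\in L^2$. So $E\mapsto\Lambda(e^{-2L}1_E(L)f)$ is a finite measure whose Laplace transform vanishes. This measure is zero, and the Hahn-Banach theorem gives
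\begin{equation}\label{proj}
(1_E(L)f)|_{B_1}\in Z\quad\text{for every bounded Borel set }E.
\end{equation}
If $\Omega$ is bounded, the spectrum is discrete, and we take for $E$ a suitable eigenvalue.

In general we use the standard construction of generalized eigenfunctions; compare \cite{SiB}. Choose a compact interval $E_0\subset(0,\infty)$ with $v=1_{E_0}(L)f\ne0$, and let $\rho=(1+|x|)^{-n}$. By Nash's estimate $e^{-L}$ maps $L^2$ to $L^\infty$, so $\rho1_{E_0}(L)$ is Hilbert-Schmidt. For disjoint $E_j\subset E_0$,
$$\sum_j\|\rho1_{E_j}(L)v\|_{L^2}\le\sum_j\|\rho1_{E_j}(L)\|_{HS}\|1_{E_j}(L)v\|_{L^2}\le\|\rho1_{E_0}(L)\|_{HS}\|v\|_{L^2}.$$
Hence the nonzero $L^2$-valued measure $\mathbf m(E)=\rho1_E(L)v$ has finite variation $|\mathbf m|$. By the Radon-Nikodym and Lebesgue differentiation theorems, for $|\mathbf m|$-almost every $\lambda$ the functions
$$v_\varepsilon=\frac{1_{(\lambda-\varepsilon,\lambda+\varepsilon)}(L)v}{|\mathbf m|((\lambda-\varepsilon,\lambda+\varepsilon))}$$
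converge in $L^2(\rho^2dx)$ to some $\phi$ with $\|\rho\phi\|_{L^2}=1$. Moreover $\|\rho(L^l-\lambda^l)v_\varepsilon\|_{L^2}\le\varepsilon l(\lambda+1)^l$ for $\varepsilon\le1$. It follows that $v_\varepsilon\to\phi$ in $H^1_{loc}(\Omega)$ and in $X$, and that $\phi$ solves the equation. By \eqref{proj}, $\phi|_{B_1}\in Z$.
\end{proof}

\begin{rem}\label{enough}
If $f=0$ and $u\ne0$, then $u$ is itself an eigenfunction of $L$. So, given a nonzero flat solution $u$, we obtain a nonzero flat solution of $L\phi=\lambda\phi$ as soon as every element of $Z$ is flat.
\end{rem}

\section{The blow-up}

The following estimate makes flatness a closed condition.

\begin{lem}\label{vmo}
Let $A$ be VMO at $0$, and let $k\in\R\setminus\mathbb Z$. There is $C$ such that every flat $v\in H^1_{loc}(B_1)$ with $v,Lv\in L^2(B_1)$ satisfies
$$S_k(v)\le C\big(\|v\|_1+S_{k-2}(Lv)\big).$$
\end{lem}

\begin{proof}
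Otherwise there are $v_j$ with $S_k(v_j)=1$ and $\|v_j\|_1+S_{k-2}(Lv_j)\to0$. Choose $r_j$ with $\|v_j\|_{r_j}\ge r_j^k/2$. Then $r_j\to0$. The functions $\tilde v_j(x)=r_j^{-k}v_j(r_jx)$ satisfy
$$\|\tilde v_j\|_1\ge\tfrac12,\qquad\|\tilde v_j\|_R\le R^k\quad(R\le1/r_j),$$
and $\dv(A(r_j\cdot)\nabla\tilde v_j)\to0$ in $L^2_{loc}(\R^n)$.

Along a subsequence, $A(r_j\cdot)$ converges in $L^2_{loc}$ to a constant elliptic matrix $\bar A$. By Caccioppoli's inequality, we may also assume that $\tilde v_j$ converges to some $\tilde v$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. Then $\dv(\bar A\nabla\tilde v)=0$, $\|\tilde v\|_1\ge1/2$, and $\|\tilde v\|_R\le R^k$ for all $R>0$. By Liouville's theorem $\tilde v$ is a polynomial of degree less than $k$. Letting $R\to0$ gives $\tilde v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $v$ be a finite linear combination of the $L^lw$. By Lemma \ref{inherit}, all $L^lv$ are flat. Fix a non-integer $k>0$ and an integer $q$ with $k-2q\le-n/2$. Then $S_{k-2q}(L^qv)\le\|L^qv\|_1$, so $q$ applications of Lemma \ref{vmo} give
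$$S_k(v)\le C_k\|v\|_X.$$
This inequality passes to the closure $Z$. Thus every element of $Z$ is flat, and Proposition \ref{synth} and Remark \ref{enough} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
One implication is Theorem \ref{reduction}. For the other, an eigenfunction with eigenvalue $\lambda$ solves \eqref{eq} with $\kappa=\lambda^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}(i)]
We use the following case of the theorem in \cite{Al}: in a connected planar open set, with $A$ bounded, measurable and uniformly elliptic, a real solution of $-\dv(A\nabla\phi)=\lambda\phi$ with a zero of infinite order vanishes identically. For such solutions, pointwise and $L^2$ flatness agree by local boundedness. Theorem \ref{reduction} now gives the result.
\end{proof}

\section{The case of measurable coefficients in the plane}

In this section $n=2$ and all functions are real unless stated otherwise. The blow-ups of $L$ need not have constant coefficients, so we replace $r^k$ by a weight adapted to $L$. It is built from the valence of solutions.

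Let $Lh=0$ in a disc centered at $0$. Define $\tilde h$ by $\nabla\tilde h=(A\nabla h)^\perp$, $\tilde h(0)=0$, and put $F_h=h-h(0)+i\tilde h$. This map depends linearly on $h$. We recall two classical facts.

First, $F_h$ is $K$-quasiregular, with $K$ depending only on the ellipticity. On the unit disc, therefore, $F_h=G\circ\chi$, where $G$ is holomorphic and $\chi$ is a $K$-quasiconformal homeomorphism of the disc fixing $0$. These homeomorphisms form a compact family under uniform convergence. See \cite[Chapters 3, 5 and 16]{AIM}. We count the values of $F_h$ with the multiplicities of $G$, so that the argument principle applies.

Second, if $G=\sum a_jz^j$ takes no value more than $m$ times in the unit disc, then Cartwright's theorem \cite[Chapter 2]{Ha} gives
\begin{equation}\label{cart}
|G(z)|\le C_m(1-|z|)^{-2m}\max_{j\le m}|a_j|.
\end{equation}

For $j\ge0$ let $D_j=B_{2^{-j}}$ and $|h|_j=\osc_{D_j}h$. Given $m$, let $\cC_j$ be the set of solutions $h$ in $D_j$ such that $F_h$ takes no value more than $m$ times in $D_j$. It contains no constants and is invariant under multiplication by nonzero real numbers. By restriction, $\cC_j\subset\cC_{j+1}$.

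\begin{lem}\label{cones}
For every $k\ge1$ there are $m$ and $\varepsilon\in(0,1)$ such that for all $j$:
\begin{enumerate}
\item[(a)] if $Lh=0$ in $D_j$ and $|h|_{j+1}>4^{-k}|h|_j$, then $h\in\cC_{j+1}$;
\item[(b)] if $p\in\cC_j$, then $|p|_{j+2}\ge\varepsilon|p|_{j+1}>0$;
\item[(c)] if $p\in\cC_j$, $Lh=0$ in $D_{j+1}$ and $|h-p|_{j+1}\le\varepsilon|p|_{j+1}$, then $h\in\cC_{j+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We rescale to $j=0$ and argue by compactness, allowing the coefficients to vary with fixed ellipticity. We pass to subsequences freely. The argument principle gives Hurwitz's theorem in the following form. If $F_{h_l}\to F=G\circ\chi$ locally uniformly in a disc where $F$ takes no value more than $m$ times, then on any smaller concentric disc the same bound holds for $F_{h_l}$ with $l$ large.

For (a), let $|h_l|_0=1$ and $|h_l|_1>4^{-k}$. The corresponding $G_l$ vanish at $0$ and have bounded real parts. So $F_{h_l}$ converges locally uniformly to a nonconstant map $G\circ\chi$, which has finite valence on $B_{3/4}$. Thus the valence of $F_{h_l}$ on $D_1$ cannot tend to infinity. This gives $m$.

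Next let $p_l\in\cC_0$ and $|p_l|_1=1$. The corresponding $G_l$ have bounded real parts on a fixed disc around $0$, so their first $m$ coefficients are bounded. By \eqref{cart}, $F_{p_l}\to F=G\circ\chi$ locally uniformly in $D_0$. The real part of $F$ has oscillation $1$ on $D_1$. Hence $G$ is nonconstant and takes no value more than $m$ times. In particular $|p_l|_2$ cannot tend to $0$, which gives (b).

If in addition $|h_l-p_l|_1\to0$, then $F_{h_l-p_l}\to0$ locally uniformly in $D_1$, by the factorization on that disc. So $F_{h_l}\to F$ there, and $h_l\in\cC_2$ for large $l$. This gives (c).
\end{proof}

Over sufficiently many scales, solutions outside the cones decay strictly faster than those inside.

\begin{lem}\label{gap}
There are an integer $T\ge6$, a constant $c>0$ and numbers $b_j\in[c,2^{-kT-3}]$, $j\ge1$, such that:
\begin{enumerate}
\item[(i)] if $p\in\cC_{j-1}$, then $|p|_{j+T}\ge64b_j|p|_j$;
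\item[(ii)] if $h$ is a bounded solution in $D_j$ and $h\notin\cC_{j+T-1}$, then $|h|_{j+T}\le b_j|h|_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $l_0\ge1$ with $2\varepsilon^{-4}(1-\varepsilon^2)^{l_0}\le1/64$, and let $T=2l_0+4$. Take $p$ as in (i) and a nonconstant $h$ as in (ii), normalized by $|h|_j=\varepsilon|p|_j$. Put $p_l=(1-\varepsilon^2)^lp$. We claim that
$$p_l+h\in\cC_{j+1+2l}\qquad(0\le l\le l_0).$$
For $l=0$ this is (c). Assume it for some $l<l_0$, and let $J=j+1+2l$. Since $p_l\in\cC_J$ and $-h\notin\cC_{J+2}$, (c) forces $|p_l+h|_{J+1}>\varepsilon|p_l|_{J+1}$. So
$$|p_{l+1}-p_l|_{J+1}=\varepsilon^2|p_l|_{J+1}\le\varepsilon|p_l+h|_{J+1},$$
and (c) gives $p_{l+1}+h\in\cC_{J+2}$. This proves the claim.

Now take $l=l_0$, so that $J=j+T-3$. Since $p_l+h\in\cC_J$ and $h\notin\cC_{J+2}$, (c) forces $|p_l|_{J+1}>\varepsilon|p_l+h|_{J+1}$. With (b),
$$|h|_{j+T}\le|h|_{J+1}\le2\varepsilon^{-1}|p_l|_{J+1}\le2\varepsilon^{-3}|p_l|_{j+T}.$$
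Therefore $|h|_{j+T}/|h|_j\le a_j/64$, where
$$a_j:=\inf_{p\in\cC_{j-1}}|p|_{j+T}/|p|_j\ge\varepsilon^T$$
(with $\inf\emptyset=\infty$). Also $|h|_{j+T}\le4^{-k(T-1)}|h|_j$ by (a). We may take $b_j=\min\{a_j/64,4^{-k(T-1)}\}$.
\end{proof}

\begin{lem}\label{weight}
For every $k\ge1$ there are $k'\ge2$, $\vartheta\in(0,1)$ and a weight $W$ with $cr^{k'}\le W(r)\le Cr^k$ on $(0,1]$ with the following property. Put $S(v)=\sup_{r\le1}\|v\|_r/W(r)$. If $v\in H^1_{loc}(B_1)$, and $v,Lv\in L^2(B_1)$ are flat, then
$$S(v)\le C\big(\|v\|_1+\|Lv\|_1+\|Lv\|_1^\vartheta S(Lv)^{1-\vartheta}\big).$$
\end{lem}

\begin{proof}
Let $j$ run over $1,1+T,1+2T,\dots$. Define $W_1=1$ and $W_{j+T}=8b_jW_j$. Set $W=W_j$ on $(2^{-j-T},2^{-j}]$ and $W=1$ on $(1/2,1]$. The bounds on $W$ follow from those on $b_j$.

In the plane $\sup_{B_{r/2}}|v|\le C(\|v\|_r+r^2\|Lv\|_r)$, by \cite[Theorem 8.17]{GT}. So $\sup_{D_j}|v|$ decays faster than any power of $2^{-j}$. Consequently $\sup_{D_j}|v|\le|v|_j$, and $|v|_j/W_j$ attains its maximum $\Sigma$ at some $j$. If $j=1$, then $\Sigma\le C(\|v\|_1+\|Lv\|_1)$.

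Otherwise let $r=2^{T-j}$, and let $h$ solve $Lh=0$ in $D_{j-T}$ with $v-h\in H^1_0(D_{j-T})$. By \cite[Theorem 8.16]{GT},
$$e:=|v-h|_{j-T}\le Cr^2\|Lv\|_r.$$
If $h\notin\cC_{j-1}$, Lemma \ref{gap}(ii) gives
$$\Sigma W_j=|v|_j\le b_{j-T}|v|_{j-T}+2e\le\tfrac18\Sigma W_j+2e.$$
If $h\in\cC_{j-1}$, Lemma \ref{gap}(i) gives
$$\Sigma W_j\le(64b_j)^{-1}|v|_{j+T}+Ce\le\tfrac18\Sigma W_j+Ce.$$
In both cases $\Sigma\le Cr^2\|Lv\|_r/W(r)$. Finally, $\|Lv\|_r/W(r)$ is bounded both by $S(Lv)$ and by $Cr^{-k'-1}\|Lv\|_1$. Interpolate between these bounds with $\vartheta=2/(k'+1)$.
\end{proof}

Unlike Lemma \ref{vmo}, this estimate must be iterated infinitely often. That is the source of the iterated logarithm.

\begin{proof}[Proof of Theorem \ref{plane}(ii)]
For every $N$ there is $r_N$ with $\|u\|_r\le r^{N\log\log(1/r)}$ for $r\le r_N$. So $r^{-K}\|u\|_r\le1$ when $r\le\min\{r_N,\exp(-e^{K/N})\}$. For larger $r$ we use $\|u\|_r\le r^{-1}\|u\|_1$. This gives
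$$\log(2+S_K(u))\le(K+1)(C_N+e^{K/N}).$$
As $N$ is arbitrary, the left side is at most $e^{o(K)}$.

Fix $k$, and take $S$ from Lemma \ref{weight}. Let $v$ be a finite real linear combination of the $L^lw$ with $\|v\|_X\le1$, and put $y_l=\log\max\{1,S(L^lv)\}$. Since $S\le CS_{k'}$, Lemma \ref{inherit} shows that $y_l\le e^{o(l)}$. Lemma \ref{weight} gives
$$y_l\le C+(l+1)^2+(1-\vartheta)y_{l+1}.$$
Iterating, $y_0\le C'+(1-\vartheta)^ly_l$ with $C'$ independent of $v$ and $l$. Let $l\to\infty$. We obtain $S_k(v)\le C_k\|v\|_X$ on the real span of the $L^lw$, hence on the complex span and on $Z$.

So every element of $Z$ is flat. If $u\ne0$, Remark \ref{enough} yields a nonzero flat solution of $L\phi=\lambda\phi$ in $\Omega$, which contradicts \cite{Al}.
\end{proof}

\section{The counterexample}

We first reduce the construction to a system of two ordinary differential equations,
\begin{equation}\label{ode}
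v''=(M(t)-\lambda e^{2t})v,\qquad t=\log r,\quad v=(v_1,v_2).
\end{equation}

\begin{lem}\label{realize}
Let $m\ge1$ be an integer, and let $M$ be a smooth real symmetric matrix function such that $\eta:=\|m^{-2}M-I\|_{C^1(\R)}$ is below a small absolute constant. There are a symmetric matrix $A=I+O(\eta)$, a function $h=1+O(\eta)$ with $|x||\nabla h|$ bounded, and a $(1+O(\eta))$-bi-Lipschitz homeomorphism $\Theta$ of $\R^2$ fixing $0$, all smooth off the origin, with the following property. If $v$ solves \eqref{ode}, then
\begin{equation}\label{Psi}
\Psi=\frac{v_1(\log r)\cos m\theta+v_2(\log r)\sin m\theta}{h}\circ\Theta^{-1}
\end{equation}
solves $-\dv(A\nabla\Psi)=\lambda\Psi$ in $\R^2\setminus\{0\}$. The constants in $O(\eta)$ are absolute.
\end{lem}

\begin{proof}
Use the variables $y=m\log r$ and $\varphi=m\theta$. Write
$$m^{-2}M=(1+a_0)I-2\begin{pmatrix}a_1&a_2\\a_2&-a_1\end{pmatrix},\qquad b=a_1\cos2\varphi+a_2\sin2\varphi.$$
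When $\partial_\varphi b\,\partial_\varphi+3b$ is applied to $\cos\varphi$ or $\sin\varphi$, the third harmonics cancel, as they do for Lam\'e's operator. A direct computation shows that it acts on the span of these two functions by the matrix $2\left(\begin{smallmatrix}a_1&a_2\\a_2&-a_1\end{smallmatrix}\right)$. For any function $q(y)$, put
$$a=1+a_0+q+b,\qquad\mathcal P=\partial_y^2+\partial_\varphi a\,\partial_\varphi+3b+q.$$
Then \eqref{ode} says exactly that $\psi=v_1\cos\varphi+v_2\sin\varphi$ solves $-m^2r^{-2}\mathcal P\psi=\lambda\psi$.

We choose $q$ so that $\mathcal Ph=0$ has a solution $h=1+\zeta$ with $\zeta$ small. Let $\langle\cdot\rangle$ denote the mean in $\varphi$. We require $\langle\zeta\rangle=0$ and set $q=-3\langle b\zeta\rangle$. The equation becomes
$$-(\partial_y^2+\partial_\varphi^2)\zeta=\partial_\varphi\big((a_0+q+b)\partial_\varphi\zeta\big)+(3b+q)(1+\zeta),$$
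and its right side has mean zero. On functions of mean zero on the cylinder $\R\times\mathbb S^1$, the Laplacian has an exponentially decaying Green function, so its inverse is bounded from $C^{1/2}$ to $C^{2,1/2}$. The contraction principle gives a solution with $\|\zeta\|_{C^{2,1/2}}\le C\eta$. It is smooth by Schauder theory, since $q$ is as regular as $\zeta$.

Let $A_0=e_r\otimes e_r+a\,e_\theta\otimes e_\theta$. Since $m^2r^{-2}\mathcal P=\dv(A_0\nabla)+m^2r^{-2}(3b+q)$, we get
$$-\dv(h^2A_0\nabla(\psi/h))=\lambda h^2\,(\psi/h).$$
Define $\Theta(r,\theta)=(\tilde r,\tilde\theta)$ in polar coordinates by
$$\tilde r^2=2\int_0^r\langle h^2\rangle\rho\,d\rho,\qquad\tilde\theta=\theta+\frac1m\int_0^{m\theta}\Big(\frac{h^2}{\langle h^2\rangle}-1\Big)d\varphi.$$
Its Jacobian is $h^2$. The last integrand has mean zero, so $r\partial_r\tilde\theta=O(\eta)$. Hence $D\Theta$ is within $O(\eta)$ of a rotation at each point. Take $A=(D\Theta\,A_0\,D\Theta^T)\circ\Theta^{-1}$.
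\end{proof}

We now fix the parameters. Let
$$\sigma=\lceil s\rceil-s\in(0,1),\qquad\delta=\min\Big\{\frac18,\frac1{7N}\Big\},\qquad\nu=m+\frac12,$$
where $m\ge16/\delta$ is an integer, large in terms of $\delta$ and $\epsilon$. From here on constants may depend on $s$, $\delta$ and $m$.

Take a nonzero bump function $\chi\ge0$ of Gevrey class $2$ supported in $[3,4]$, and put
$$G(\tau)=\int e^{i\tau y}\chi(y)\,dy,\qquad\omega(\tau)=\tau^{2m+2}(G(\tau)+G(-\tau)).$$
Then
\begin{equation}\label{gevrey}
|G(\tau)|\le Ce^{-c\sqrt{|\tau|}}\max_{3\le y\le4}|e^{i\tau y}|\qquad(\tau\in\C).
\end{equation}
For a polynomial $p$, let $\|p\|=\max_{|\lambda|=1}|p(\lambda)|$.

\begin{lem}\label{poly}
There are real polynomials $p_d$ of degree $d$ and real numbers $\alpha_d,\beta_d$ such that, for $d\ge1$,
$$\int_0^\infty\tau^{2l}p_d(\tau^2)\,\tau^{2\sigma}\omega(\tau)\,d\tau=0\quad(0\le l<d),\qquad p_{d-1}=p_{d+1}+(\alpha_d+\beta_d\lambda)p_d,$$
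and $|\alpha_d|+|\beta_d|+\|p_d\|+\|p_d\|^{-1}\le e^{Cd^3}$.
\end{lem}

\begin{proof}
On the real line $G(\tau)+G(-\tau)=2\operatorname{Re}G(\tau)$. Rotating the contour to $\tau=iy$ gives, for real $p$,
$$\int_0^\infty p(\tau^2)\tau^{2\sigma}\omega\,d\tau=2(-1)^m\sin(\pi\sigma)\int_0^\infty p(-y^2)\,y^{2\sigma+2m+2}G(iy)\,dy.$$
Call the last integral $\mathcal M(p)$. Since $0<G(iy)\le Ce^{-3y}$, we have
$$C^{-d}\|p\|^2\le\mathcal M(p^2)\le e^{Cd^2}\|p\|^2\qquad(\deg p\le d,\ d\ge1).$$
For the lower bound, expand $p$ in the Legendre polynomials of $[-2,-1]$.

The monic orthogonal polynomial $\pi_d$ for $\mathcal M$ minimizes $\mathcal M(p^2)$ among monic polynomials of degree $d$. So $\|\pi_d\|^{\pm1}$ and $\mathcal M(\pi_d^2)^{\pm1}$ are at most $e^{Cd^2}$. In the recurrence $\pi_{d+1}=(\lambda-b_d)\pi_d-a_d\pi_{d-1}$, we have $a_d=\mathcal M(\pi_d^2)/\mathcal M(\pi_{d-1}^2)$, and $b_d$ is a difference of coefficients of $\pi_d$ and $\pi_{d+1}$. Thus $a_d^{\pm1},|b_d|\le e^{Cd^2}$. Put $p_d=c_d\pi_d$, where $c_0=c_1=1$ and $c_{d+1}=-c_{d-1}/a_d$.
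\end{proof}

Next we build this recurrence into $M$. Let
$$r_d=\exp(-(1+\delta)^d),\qquad t_d=(1+\delta/4)\log r_d,$$
$$I_d=[t_d,t_{d-1}],\qquad I_d'=[t_d,(1-\delta/4)\log r_d].$$
We use only $d\ge d_0$, with $d_0$ large. On $I_d$ we have $e^t\le r_d^{1-\delta}$, and $I_d\setminus I_d'$ has length at least $\delta|\log r_d|/4$. Given $d$, let $j\in\{1,2\}$ have the parity of $d$, and let $k$ be the other index.

Choose smooth functions $\gamma_1=-\gamma_2$, vanishing for $t\ge t_{d_0-1}$, with
$$\gamma_k=3\log r_d\ \text{ on }I_d',\qquad|\gamma_k|\le3|\log r_d|\ \text{ on }I_d.$$
We can keep their first three derivatives below an absolute multiple of $1/\delta$.

Choose a smooth $g_d$ with $g_d=0$ for $t\le\log r_d$, $g_d=\alpha_d$ for $t\ge\log r_d+1$, and
\begin{equation}\label{gd}
\int e^{2t}g_d'\,dt=2\nu(\nu+1)\beta_d,\qquad\|g_d\|_{C^3}\le r_d^{-9/4}.
\end{equation}
To do so, take for $g_d'(\log r_d+\cdot)$ a combination of two fixed functions in $C_c^\infty(0,1)$ biorthogonal to $1$ and $e^{2t}$. Then $\|g_d\|_{C^3}\le e^{Cd^3}r_d^{-2}$. For $d_0$ large this gives \eqref{gd}, and also $|\alpha_d|\le r_d^{-1/4}$.

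Define
$$M_{ll}=(\nu+\gamma_l')^2+\gamma_l'',\qquad M_{12}=M_{21}=\sum_{d\ge d_0}r_d^6(g_d''+2\nu g_d').$$
Then $M=\nu^2I$ for $t\ge0$. If $d_0$ is large, $\|M_{12}\|_{C^1}\le1$, so $\|m^{-2}M-I\|_{C^1}$ is at most an absolute multiple of $1/(\delta m)$. We take $m$ so large that $|\gamma_l'|\le\nu/2$ and that Lemma \ref{realize} applies, with $|A-I|\le\epsilon$ and $\Theta$ being $\frac32$-bi-Lipschitz. The index $d_0$ is chosen after $m$.

With $v_l=e^{\nu t+\gamma_l}z_l$, the system \eqref{ode} becomes
\begin{equation}\label{z}
z_l''+2(\nu+\gamma_l')z_l'+\lambda e^{2t}z_l=M_{12}e^{-2\gamma_l}z_{3-l},\qquad l=1,2.
\end{equation}
Let $T(t,t')$ be its propagator from $t'$ to $t$, acting on $Y=(z,z')\in\C^4$. It is entire in $\lambda$. Put $\xi=z+z'/(2\nu)$ and
$$E_dY=\big(\xi+(\alpha_d+\beta_d\lambda)\xi_je_k,\ 0\big),\qquad\Pi_d=\big(p_d(\lambda)e_j+p_{d+1}(\lambda)e_k,\ 0\big).$$
The recurrence reads $E_d\Pi_d=\Pi_{d-1}$.

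\begin{lem}\label{transfer}
For $|\lambda|\le r_d^{-1/4}$ and $t\in I_d$,
$$\|T(t,t_d)\|\le Cr_d^{-3},\qquad\|T(t_{d-1},t_d)-E_d\|\le Cr_d.$$
\end{lem}

\begin{proof}
Write $\varepsilon=r_d$, $t_*=\log\varepsilon$ and $g=g_d$. Take a solution with $|Y(t_d)|\le1$, and put $\xi^0=\xi(t_d)$. We have $|\lambda|e^{2t}\le\varepsilon^{3/2}$ on $I_d$, and $|\lambda|e^{2t}\le C\varepsilon^{7/4}$ for $t\le t_*+1$.

On a subinterval $[t',t]$ where $M_{12}=0$, we integrate \eqref{z} using $2(\nu+\gamma_l')\ge\nu$. This gives
\begin{equation}\label{free}
\begin{gathered}
|z(t)|\le C|Y(t')|,\qquad|z'(t)|\le C\big(e^{-\nu(t-t')}+|\lambda|e^{2t}\big)|Y(t')|,\\
2\nu\xi_l'=-2\gamma_l'z_l'-\lambda e^{2t}z_l.
\end{gathered}
\end{equation}
On $[t_d,t_*]$ we have $\gamma_l'=0$. Hence $Y=O(1)$ and $\xi=\xi^0+O(\varepsilon^{7/4})$ there.

Let $\cK=\partial_t^2+2\nu\partial_t+\lambda e^{2t}$. On $[t_*,t_*+1]$ the system is
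$$\cK z_k=(g''+2\nu g')z_j,\qquad\cK z_j=\varepsilon^{12}(g''+2\nu g')z_k.$$
In the unknowns $z_j$ and $\varepsilon^3z_k$ it has bounded coefficients. So these unknowns and their derivatives are $O(1)$. Therefore $\cK z_j=O(\varepsilon^6)$ and $\xi_j=\xi_j^0+O(\varepsilon^{7/4})$.

Put $\mu=\lambda e^{2t}/(2\nu+2)$ and $\zeta=z_j'+\mu z_j$. On $[t_d,t_*+1]$,
$$\zeta'+(2\nu-\mu)\zeta=\cK z_j-\mu^2z_j=O(\varepsilon^{7/2}).$$
Since $e^{-\nu(t_*-t_d)}=\varepsilon^{\nu\delta/4}\le\varepsilon^4$, we get $\zeta=O(\varepsilon^{7/2})$ on $[t_*,t_*+1]$. On this interval, then,
$$z_j=\xi_j^0+O(\varepsilon^{7/4}),\qquad z_j'=-\mu\xi_j^0+O(\varepsilon^{7/2}).$$
The function $y=z_k-gz_j$ satisfies
$$\cK y=-2g'z_j'-g\,\cK z_j=2g'\mu\,\xi_j^0+O(\varepsilon^{5/4}).$$
The right side is $O(\varepsilon^{-1/2})$, and so are $y$ and $y'$. Thus $\lambda e^{2t}y=O(\varepsilon^{5/4})$, and
$$\Big(y+\frac{y'}{2\nu}\Big)'=\frac{\lambda e^{2t}g'}{2\nu(\nu+1)}\,\xi_j^0+O(\varepsilon^{5/4}).$$
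We integrate and use \eqref{gd}. At $t_*+1$ we obtain $Y=O(\varepsilon^{-1/2})$ and
$$\xi=\xi^0+(\alpha_d+\beta_d\lambda)\xi_j^0e_k+O(\varepsilon^{5/4}).$$

Finally apply \eqref{free} with $t'=t_*+1$. We have $\gamma_l'=0$ on $I_d'$, while $e^{-\nu(t-t')}\le C\varepsilon^4$ to the right of $I_d'$. So on $[t',t_{d-1}]$ the vector $\xi$ changes by $O(\varepsilon^{-1/2}\varepsilon^{3/2})=O(\varepsilon)$, and $z'(t_{d-1})=O(\varepsilon)$.
\end{proof}

Write $\lambda=\tau^2$ and $\jl=2+|\lambda|$. Let $\cE(\lambda)$ stand for any bound of the form $\exp(C\log^2\jl)$.

\begin{lem}\label{family}
There is a solution $v(t,\lambda)$ of \eqref{ode}, entire in $\lambda$, real for real $\lambda$ and not identically zero, with the following properties. On every half-line $t\le\bar t$,
\begin{equation}\label{type}
|v|+|v'|\le e^{2t}\,\cE(\lambda)\,e^{|\im\tau|e^t}.
\end{equation}
For large $d$ and $t\in I_d$,
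\begin{equation}\label{small}
\Big|\int_0^\infty v(t,\tau^2)\,\tau^{2\sigma}\omega(\tau)\,d\tau\Big|\le r_d^{d/5}.
\end{equation}
\end{lem}

\begin{proof}
We first extend Lemma \ref{transfer} to all $\lambda$. For a solution of \eqref{ode}, put $v_\pm=v'\pm i\tau e^tv$. Then
$$v'=\tfrac12(v_++v_-),\qquad v_\pm'=\pm i\tau e^tv_\pm+Mv\pm\tfrac12(v_+-v_-).$$
So from $t'$ to $t\ge t'$ the quantity $|v|+|v_+|+|v_-|$ grows at most by the factor
\begin{equation}\label{crude}
e^{C(t-t')}\Gamma(t,t'),\qquad\Gamma(t,t'):=\exp\big(|\im\tau|(e^t-e^{t'})\big).
\end{equation}
In particular $\|T(t,t_d)\|\le r_d^{-C}\jl\Gamma(t,t_d)$ on $I_d$. We use this when $r_d^{-1}<|\lambda|^4$, and Lemma \ref{transfer} otherwise. For all $\lambda$ and $t\in I_d$ we get
$$\|T(t,t_d)\|\le r_d^{-3}\jl^C\Gamma(t,t_d),\qquad\|T(t_{d-1},t_d)-E_d\|\le r_d\jl^C\Gamma(t_{d-1},t_d).$$
Since $\|E_d\|\le e^{Cd^3}\jl$, multiplying these estimates gives
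\begin{equation}\label{product}
\|T(t,t_l)\|\le r_d^{-3}e^{Cl^4}\jl^{Cl}\Gamma(t,t_l)\qquad(t\in I_d,\ l\ge d).
\end{equation}

Let $Y_l(t)=T(t,t_l)\Pi_l$. By the recurrence,
$$Y_{l+1}-Y_l=T(t,t_l)\big(T(t_l,t_{l+1})-E_{l+1}\big)\Pi_{l+1}.$$
We have $\jl^{Cl}\le e^{l^2}\cE(\lambda)$ and $\sum_{q\ge l}r_{q+1}e^{Cq^4}\le C'r_l$. Hence $Y_l$ converges, locally uniformly in $\lambda$, to a solution $Y$, and
\begin{equation}\label{tail}
|Y(t)-Y_l(t)|\le r_d^{-3}r_l\,\cE(\lambda)e^{|\im\tau|e^t}\qquad(t\in I_d,\ l\ge d).
\end{equation}
At $t=t_d$ the factor $r_d^{-3}$ is absent from \eqref{product} and \eqref{tail}. So $Y(t_d)=\Pi_d+O(r_d)$ for $|\lambda|=1$. Since $\|p_d\|\ge e^{-Cd^3}$, the family $Y$ is not identically zero.

Let $v$ correspond to $Y$. Taking $l=d$, we find $|Y|\le r_d^{-4}\cE(\lambda)e^{|\im\tau|e^t}$ on $I_d$. There we also have $e^{\nu t+|\gamma_1|}\le r_d^{\nu(1-\delta)-3}\le r_d^7$ and $r_d^3\le e^{2t}$. This proves \eqref{type} for $t\le t_{d_0-1}$, and \eqref{crude} extends it to larger $t$.

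To prove \eqref{small}, let $t\in I_d$ and $\Lambda=r_d^{-1/4}$. Lemma \ref{transfer} applies to each of $I_d,\dots,I_{2d}$ when $|\lambda|\le\Lambda$, and gives
$$\|T(t,t_{2d})\|\le r_d^{-3}e^{Cd^4}\Lambda^d\qquad(|\lambda|\le\Lambda).$$
Let $T_0$ be the Taylor polynomial of degree $2d-1$ of this matrix at $\lambda=0$. Then
$$\|T(t,t_{2d})-T_0\|\le r_d^{-3}e^{Cd^4}\Lambda^{-d}\jl^{Cd}\qquad(\lambda\ge0).$$
For $\lambda\le\Lambda/2$ this follows from Cauchy's estimates. For $\lambda\ge\Lambda/2$ we bound the two terms separately, by \eqref{product} and Cauchy's estimates, and use $\Lambda\le2\lambda$.

By Lemma \ref{poly}, $T_0\Pi_{2d}$ has integral zero against $\tau^{2\sigma}\omega\,d\tau$. Using \eqref{gevrey}, and \eqref{tail} with $l=2d$, we conclude that
$$\Big|\int_0^\infty Y(t,\tau^2)\tau^{2\sigma}\omega\,d\tau\Big|\le e^{Cd^4}r_d^{d/4-3}+Cr_d^{-3}r_{2d}.$$
Since $r_{2d}=r_d^{(1+\delta)^d}$, this is at most $r_d^{d/5}$ for large $d$. The factors $e^{\nu t+\gamma_l}\le1$ do not depend on $\lambda$, so \eqref{small} follows.
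\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $A$ from Lemma \ref{realize}, and define $\Psi(x,\lambda)$ by \eqref{Psi} with the solution $v$ of Lemma \ref{family}. Write $r=|\Theta^{-1}(x)|$. By \eqref{type}, on bounded sets
$$|\Psi|+|\nabla\Psi|\le\cE(\lambda)e^{r|\im\tau|}.$$
Since a point has zero capacity, $-\dv(A\nabla\Psi)=\lambda\Psi$ holds in all of $\R^2$. For $y\in\R$ set
$$F(y)=\int_0^\infty\Psi(\cdot,\tau^2)\cos(y\tau)\,\omega(\tau)\,d\tau,\qquad F_0=F(0).$$

We have $F_0=\int_\R\Psi(\cdot,\tau^2)\tau^{2m+2}G(\tau)\,d\tau$. When $r<3$, \eqref{gevrey} allows us to close the contour in the upper half-plane. Hence $F_0=0$ in $B_2$.

Next we show that $F(y)$ has compact support. For $r\ge1$, \eqref{ode} is Bessel's equation of order $m+\frac12$. It has the solutions $r^{-1/2}e^{\pm i\tau r}R(\pm1/(\tau r))$, where $R$ is a polynomial of degree $m$ with $R(0)=1$. Their Wronskian in $t$ is $-2i\tau$. Expanding $v$ in this basis and using \eqref{type} at $t=0$, we get
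$$\tau^{2m+2}v=e^{i\tau r}H_+(r,\tau)+e^{-i\tau r}H_-(r,\tau),$$
where $H_\pm$ are entire in $\tau$ and $|H_\pm|\le\cE(\lambda)e^{2|\im\tau|}$. The integrand defining $F$ is even, so we may integrate over $\R$ and close the contours for these two terms in opposite half-planes. This gives $F(y)=0$ for $r>6+|y|$.

It follows that $F\in C^\infty(\R;H^1(\R^2))$, with $F''=-LF$ and $F'(0)=0$. Therefore $F_0\in\D$ and $F(y)=\cos(y\sqrt L)F_0$. If $F_0$ were zero, then $F\equiv0$, and uniqueness for the cosine transform would give $v\equiv0$. So $F_0\ne0$.

Define $u=L^\sigma F_0\in\D$. It is nonzero because $L$ is injective, and
$$L^su=L^{\lceil s\rceil}F_0=0\quad\text{in }B_2.$$
The formula $\lambda^\sigma=c_\sigma\int_0^\infty(1-\cos(y\sqrt\lambda))y^{-1-2\sigma}dy$ and Fubini's theorem give
$$u=c_\sigma\int_0^\infty\frac{F_0-F(y)}{y^{1+2\sigma}}\,dy=\int_0^\infty\Psi(\cdot,\tau^2)\,\tau^{2\sigma}\omega(\tau)\,d\tau.$$
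Let $x$ be small, with $\log r\in I_d$. By \eqref{small}, $|u(x)|\le Cr_d^{d/5}$. Also $|x|\ge\frac23r_d^{1+\delta/4}\ge r_{d+1}$. So $r_d\le|x|^{1/(1+\delta)}$ and $\log\log(1/|x|)\le(d+1)\delta$. For large $d$ we conclude that
$$|u(x)|\le C|x|^{d/6}\le|x|^{(d+1)/7}\le|x|^{N\log\log(1/|x|)}.$$
\end{proof}

\end{document}
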